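\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Curves with several prescribed curvatures]{$h$-Principles for curves\\ with several prescribed curvatures}
\author{Claude}
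\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the approximation of a curve in $\R^n$, together with its osculating spaces, by curves with any given collection of Frenet curvatures prescribed is governed by an explicit system of polygon inequalities. As a consequence we classify the collections of curvatures which satisfy the $\C^1$-dense $h$-principle; the largest have $\lfloor (n-1)/2\rfloor$ members. The approximations preserve speed and regularity, including analyticity. For the first curvature alone, we obtain the sharp form of a theorem of Ghomi and Raffaelli.
\end{abstract}

\maketitle

\section{Introduction}

Ghomi and Raffaelli \cite[Thm.~1.1]{GR}, refining work of Wasem \cite{wasem}, proved that a $\C^{\alpha\geq2}$ curve in $\R^{n\geq 3}$ with curvature $\kappa>0$ is a $\C^1$-limit of $\C^\alpha$ curves with any given $\C^{\alpha-2}$ curvature $\tilde\kappa>\kappa$. Their approximations preserve unit speed and are tangent to the original curve at finitely many given points. A curve in $\R^n$, however, has $n-1$ curvatures. Here we prescribe an arbitrary collection of them, and find the exact inequalities which take the place of $\tilde\kappa>\kappa$.

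Let $\Gamma$ be either $I\coloneqq[a,b]$ or the circle obtained by identifying the endpoints of $I$. We write $|\cdot|_r$ for the $\C^r$-norm, and allow $\alpha$ to be $\infty$ or $\omega$ (real analytic). Fix a nonempty set $S\subset\{1,\dots,n-1\}$, and put $d\coloneqq\max S$. We call $f\in\C^{d+1}(\Gamma,\R^n)$ a \emph{Frenet curve of order $d$} if $f',\dots,f^{(d+1)}$ are everywhere linearly independent. The order is $d$ unless stated otherwise; curves of order $n-1$ are \emph{nondegenerate}. The Gram--Schmidt process yields the \emph{Frenet vectors} $e_1,\dots,e_{d+1}$, and the \emph{curvatures} $\kappa_i\coloneqq\langle e_i',e_{i+1}\rangle/|f'|>0$ for $i\leq d$. If $f$ is $\C^\alpha$, then $\kappa_i$ is $\C^{\alpha-i-1}$. Let $P_i$ be the orthogonal projection onto the osculating space spanned by $e_1,\dots,e_i$, and set
$$
\dist_S(\tilde f,f)\coloneqq|\tilde f-f|_1+\sum_{i\in S}|\tilde P_i-P_i|_0 .
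$$
For $S=\{1\}$ this distance induces the $\C^1$-topology.

List the elements of $S$ in increasing order, and cut the list between any two neighbors whose difference is not $2$. The resulting pieces $\{p,p+2,\dots,q\}$ are the \emph{strings} of $S$. A string is \emph{locked} if both $p-1$ and $q+1$ belong to $S\cup\{0,1,n\}$. Given positive functions $\tilde\kappa_i$, $i\in S$, we consider the \emph{deficits} $\delta_i\coloneqq1-\kappa_i/\tilde\kappa_i$ and the inequalities
\begin{equation}\label{eq:polygon}
\begin{aligned}
\delta_i&\geq0 &&\text{for all $i\in S$},\\
\delta_i&\leq\sum_{j\in C\setminus\{i\}}\delta_j &&\text{for all locked strings $C$ and all $i\in C$}.
\end{aligned}
\end{equation}
Thus the deficits along a locked string must be the side lengths of a closed, possibly degenerate, polygon. Finally, fix a nonempty finite set of \emph{prescribed points} in $\Gamma$. An \emph{arc} is a part of $\Gamma$ between two consecutive prescribed points. A single point determines one arc in a circle, and none in an interval.

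\begin{theorem}\label{TH:main}
Let $f\in\C^\alpha(\Gamma,\R^n)$, $d+1\leq\alpha\leq\omega$, be a Frenet curve, and $\tilde\kappa_i\colon\Gamma\to\R$, $i\in S$, be positive $\C^{\alpha-i-1}$ functions.
\begin{enumerate}
\item[(i)] If $f$ is a $\dist_S$-limit of Frenet curves with curvatures $\tilde\kappa_i$, $i\in S$, then \eqref{eq:polygon} holds on $\Gamma$.
\item[(ii)] Conversely, suppose that \eqref{eq:polygon} holds on $\Gamma$. Suppose also that, on each arc, either $f$ is generic or there is a point where all inequalities \eqref{eq:polygon} are strict. Then for every $\epsilon>0$ there is a $\C^\alpha$ Frenet curve $\tilde f\colon\Gamma\to\R^n$ with curvatures $\tilde\kappa_i$, $i\in S$, such that $|\tilde f'|=|f'|$ and $\dist_S(\tilde f,f)\leq\epsilon$. At the prescribed points $\tilde f$ has the same position and Frenet vectors as $f$. If $\alpha\geq n$, then $\tilde f$ is nondegenerate.
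\end{enumerate}
\end{theorem}

The \emph{generic} curves, defined in Section~\ref{subsec:rotations}, form an open dense set which does not depend on $\tilde\kappa_i$. So \eqref{eq:polygon} is necessary and sufficient for approximation of every Frenet curve on an interval, and of every generic closed one. It is not sufficient for all closed curves, as we show in Section~\ref{sec:example}. Hence the hypothesis on arcs cannot be dropped, although we do not characterize the exceptional curves.

For $S=\{1\}$ and $n\geq3$ there is no locked string, and \eqref{eq:polygon} reads $\tilde\kappa_1\geq\kappa_1$. Thus Theorem~\ref{TH:main} contains the theorem of Ghomi and Raffaelli. For $S=\{1,3\}$ the two curvatures may be raised independently when $n\geq5$, but in $\R^4$ they must be multiplied by a common factor. For $S=\{1,3,5\}$ in $\R^6$ the deficits must obey the triangle inequality. For $S=\{1,\dots,d\}$ with $d\leq n-2$ only $\kappa_d$ may be raised. In that case $\tilde f$ is even $\C^d$-close to $f$, since the first $d$ derivatives of the two curves have the same coefficients in their respective Frenet frames.

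One might hope to evade \eqref{eq:polygon} by giving up control of the osculating spaces. We do not exclude this for individual curves, but it is not possible in general:

\begin{theorem}\label{TH:sharp}
Let $\delta_i<1$, $i\in S$, be constants which violate \eqref{eq:polygon}. Then there is a nondegenerate curve $f\in\C^\infty(\Gamma,\R^n)$ which is not a $\C^1$-limit of Frenet curves with curvatures $\kappa_i/(1-\delta_i)$, $i\in S$.
\end{theorem}

In keeping with \cite{GR,gromov}, say that $S$ satisfies the \emph{$\C^1$-dense $h$-principle} if every $\C^\infty$ Frenet curve $\Gamma\to\R^n$ is a $\C^1$-limit of Frenet curves with any given $\C^\infty$ curvatures $\tilde\kappa_i>\kappa_i$, $i\in S$.

\begin{corollary}\label{COR:class}
The set $S$ satisfies the $\C^1$-dense $h$-principle if and only if it has no locked string. For $n\geq3$ the largest such sets have $\lfloor(n-1)/2\rfloor$ elements.
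\end{corollary}
\begin{proof}
If no string is locked, apply Theorem~\ref{TH:main}. Otherwise apply Theorem~\ref{TH:sharp} with $\delta_i=1/2$ for one element of a locked string, and $\delta_i=1/(2n)$ for the rest of $S$. When no string is locked, each may be shifted by $1$ or $-1$ into $\{1,\dots,n-1\}\setminus S$, and the shifted strings are disjoint. So $S$ has at most $(n-1)/2$ elements. The odd numbers less than $n-1$ attain the stated size.
\end{proof}

For the first curvature alone, all auxiliary hypotheses can be removed, including the assumption that $\kappa>0$.

\begin{theorem}\label{TH:first}
Let $f\in\C^\alpha(\Gamma,\R^{n\geq3})$, $2\leq\alpha\leq\omega$, be an immersion with curvature $\kappa\geq0$, and $\tilde\kappa$ be a positive $\C^{\alpha-2}$ function. Then $f$ is a $\C^1$-limit of $\C^\alpha$ curves with speed $|f'|$ and curvature $\tilde\kappa$, which agree with $f$ to first order at the prescribed points, if and only if $\kappa\leq\tilde\kappa$ and $f$ maps no arc to a line segment.
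\end{theorem}

We also obtain the following extension of \cite[Cor.~1.2]{GR}. It shows in particular that every knot type has an analytic representative with constant curvature and nonvanishing torsion.

\begin{corollary}\label{COR:closed}
Let $\Gamma$ be a circle, and suppose that every locked string of $S$ has at least three elements. Then any positive $\C^{\alpha-i-1}$ functions $\tilde\kappa_i$, $i\in S$, where $d+1\leq\alpha\leq\omega$, are curvatures of a constant-speed $\C^\alpha$ embedding $\Gamma\to\R^n$. If $n=3$ and $S=\{1\}$, then the embedding may be chosen in any knot type, and with nonvanishing torsion when $\alpha\geq3$.
\end{corollary}
\begin{proof}
The hypothesis forces $n\geq3$. Take a closed Frenet curve (Lemma~\ref{LM:close}), or for the last assertion a knot of the given type with $\kappa_1>0$. Perturb and reparametrize it so that it is embedded, analytic, and of constant speed. For large $\lambda$ its deficits with respect to $\lambda\tilde\kappa_i$ lie in $(1/2,1)$, so \eqref{eq:polygon} is strict. Theorem~\ref{TH:main} gives an isotopic embedding $\tilde f$ with curvatures $\lambda\tilde\kappa_i$, and $\lambda\tilde f$ is the desired curve.
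\end{proof}

The earlier $h$-principles in this area concern a single curvature function. Ghomi \cite{ghomi} treated constant curvature, and Ghomi and Raffaelli obtained a parametric version \cite{GRdef}, as well as an analogue for constant torsion \cite{GRtor}, where the constant is not fixed in advance. As for higher curvatures, Guggenheimer \cite{gug} prescribed all of them for approximating curves which are only piecewise smooth. Mostovoy and Sadykov \cite{MS} constructed closed curves with all curvatures close to given functions, without control of speed or position.

Our proof treats the curvatures which are not prescribed as controls in the Frenet equations, a standard viewpoint in control theory \cite{AS,jurdjevic}. A tall narrow spike in $\kappa_j$ turns the frame by $\pi$ in the plane of $e_j,e_{j+1}$, which in effect reverses the signs of $\kappa_{j-1}$ and $\kappa_{j+1}$. Along a locked string signs can be reversed only in pairs, and averaging over the resulting patterns gives \eqref{eq:polygon}. The averages are realized by rapid switching, as in convex integration \cite{gromov} or the relaxation of control systems \cite{AS}. To meet the prescribed points exactly we use an idea from \cite{GR,GRtor}: the construction is applied to a whole ball of data, and a topological argument selects one member.

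\section{Preliminaries}

Here we rewrite the problem on the group of Euclidean motions, and define generic curves.

\subsection{The Frenet equations}
The arclength of a $\C^\alpha$ immersion is a $\C^\alpha$ diffeomorphism of $\Gamma$ onto an interval or a circle. This change of parameter affects our statements only by a constant factor in $\epsilon$. So in the existence proofs we assume that $|f'|=1$.

Let $E_0,\dots,E_n$ be the standard basis of $\R\times\R^n$, and $G$ be the group of matrices
$$
\Phi=\begin{pmatrix}1&0\\ f&F\end{pmatrix},\qquad f\in\R^n,\quad F=(e_1,\dots,e_n)\in\SO(n).
$$
We refer to $f,e_1,\dots,e_n$ as the columns of $\Phi$, numbered from $0$. The Lie algebra of $G$ is denoted by $\fg$, and we regard $\SO(n)$ as a subgroup of $G$. Matrices carry the Euclidean inner product. Set $v\wedge w\coloneqq wv^T-vw^T$, $A_0\coloneqq E_1E_0^T$, and $A_i\coloneqq E_i\wedge E_{i+1}$ for $1\leq i<n$. Then
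\begin{equation}\label{eq:frenet}
\Phi'=\Phi\Big(A_0+\sum_{i=1}^{n-1}k_iA_i\Big)
\end{equation}
means that $f'=e_1$ and $e_i'=k_ie_{i+1}-k_{i-1}e_{i-1}$, where $k_0=k_n=0$.

\begin{lemma}\label{LM:regular}
Let $\alpha\geq d+1$, and $\Phi\colon\Gamma\to G$ solve \eqref{eq:frenet}, where $k_i>0$ is $\C^{\alpha-i-1}$ for $i\leq d$ and analytic for $i>d$. Then $f$ is a $\C^\alpha$ Frenet curve of order $\min(\alpha,n)-1$, with Frenet vectors $e_i$ and curvatures $k_i$.
\end{lemma}
\begin{proof}
All $k_i$ are $\C^{\alpha-d-1}$, so all $e_i$ are $\C^{\alpha-d}$. If $i<d$ and $e_1,\dots,e_{i+1}$ are $\C^{\alpha-i-1}$, then the equations show that $e_1,\dots,e_i$ are $\C^{\alpha-i}$. Hence $f'=e_1$ is $\C^{\alpha-1}$. By induction, $f^{(i)}-k_1\cdots k_{i-1}e_i$ is a combination of $e_1,\dots,e_{i-1}$ for $i\leq\min(\alpha,n)$, which gives the rest.
\end{proof}

For any Frenet curve and $i\leq d$, the Frenet equations also yield
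\begin{equation}\label{eq:P}
P_i'=|f'|\,\kappa_i\,\big(e_ie_{i+1}^T+e_{i+1}e_i^T\big).
\end{equation}

\subsection{Dependence on the coefficients}
Let $Y,\tilde Y\colon I\to A_0+\so(n)$ be piecewise continuous, and let $\Theta'=\Theta Y$ and $\tilde\Theta'=\tilde\Theta\tilde Y$, with $\Theta(t_0)=\tilde\Theta(t_0)\in G$. Column $0$ of either solution has unit speed. So the solutions and their inverses are bounded in terms of $|I|$ and the initial value. With $D(t)\coloneqq\int_{t_0}^t(\tilde Y-Y)$ we have
$$
\tilde\Theta\Theta^{-1}-\Id=\int_{t_0}^t\tilde\Theta(\tilde Y-Y)\Theta^{-1}
=\tilde\Theta D\Theta^{-1}-\int_{t_0}^t\tilde\Theta(\tilde YD-DY)\Theta^{-1}.
$$
Thus, for a constant $M$ depending only on $|I|$ and the initial value,
\begin{gather}
|\tilde\Theta-\Theta|_0\leq M\int_I|\tilde Y-Y|,\label{eq:L1}\\
|\tilde\Theta-\Theta|_0\leq M\big(1+|Y|_0+|\tilde Y|_0\big)|D|_0.\label{eq:weak}
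\end{gather}
The same identity shows that if $\Theta^x$ is the solution for $Y+xH$, $x\in\R$, then
\begin{equation}\label{eq:variation}
\frac{\partial\Theta^x(t)}{\partial x}\Big|_{x=0}\Theta(t)^{-1}=\int_{t_0}^t\Theta H\Theta^{-1}.
\end{equation}

\subsection{Infinitesimal rotations}\label{subsec:rotations}
For $y\in\R^n$ and $W\in\so(n)$, let
$$
\xi(y,W)\coloneqq\begin{pmatrix}0&0\\-Wy&W\end{pmatrix}\in\fg
$$
be the infinitesimal rotation $W$ centered at $y$. Note that $\Phi W\Phi^{-1}=\xi(f,FWF^T)$. We put $P_0\coloneqq0$ and $P_i^\perp\coloneqq\Id-P_i$.

\begin{lemma}\label{LM:span}
Let $f$ be a unit-speed Frenet curve on an interval. Then $\fg$ is spanned by the values along $f$ of $\xi(f,e_i\wedge e_{i+1})$, $i\leq d$, and $\xi(f,P_d^\perp v\wedge P_d^\perp w)$, $v,w\in\R^n$.
\end{lemma}
\begin{proof}
Let $L$ be the span. We claim that, for $i=d,\dots,0$, all values of $\xi(f,P_i^\perp v\wedge P_i^\perp w)$ lie in $L$. Suppose this holds for some $i\geq1$. Then the derivatives of these functions lie in $L$ as well. Fix $t$, let $v\coloneqq e_{i+1}(t)$, and let $w$ be orthogonal to $e_1(t),\dots,e_{i+1}(t)$. By \eqref{eq:P}, and since $P_i^\perp f'=0$, the derivative at $t$ is $-\kappa_i\,\xi(f,e_i\wedge w)$. As $\xi(f,e_i\wedge e_{i+1})\in L$, the claim follows for $i-1$.

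So $L$ contains $\xi(f(t),W)$ for all $t$ and $W$. Differentiating once more, we find that it contains all translations orthogonal to $f'(t)$. Since $f'$ is not constant, $L=\fg$.
\end{proof}

If $S=\{1,\dots,n-1\}$, then every element of $S$ forms a locked string, \eqref{eq:polygon} says that $\tilde\kappa_i=\kappa_i$, and Theorem~\ref{TH:main}(ii) holds with $\tilde f=f$. In this case we call all Frenet curves generic. Otherwise let $j$ be the least positive integer not in $S$. Set $Q\coloneqq P_{j+1}-P_{j-1}$ if $j<d$, and $Q\coloneqq P_d^\perp$ if $j=d+1$. Then $Q$ is a projection of rank at least $2$. We say that $f$ is \emph{generic} on an arc $J$ if
$$
\xi\big(f(t),Q(t)v\wedge Q(t)w\big),\qquad t\in J,\quad v,w\in\R^n,
$$
span $\fg$. This condition does not depend on the parametrization.

\begin{lemma}
The $\C^\alpha$ Frenet curves which are generic on all arcs form an open dense set in the $\C^r$-topology, for each finite $r$ with $d+1\leq r\leq\alpha$.
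\end{lemma}
\begin{proof}
It suffices to treat one arc $J$. Openness holds because $Q$ is a rational function of $f',\dots,f^{(d)}$, regular where these vectors are independent. For density, choose a basis of $\fg$ of the form $\xi(y_\nu,v_\nu\wedge w_\nu)$, and distinct interior points $\tau_\nu$ of $J$. There is a trigonometric polynomial $\gamma\colon\Gamma\to\R^n$ such that, at each $\tau_\nu$, its value is $y_\nu$, its first $d$ derivatives are independent, and its projection $Q$ fixes $v_\nu$ and $w_\nu$. For $f_s\coloneqq(1-s)f+s\gamma$, consider the determinant of the vectors $\xi(f_s,Q_sv_\nu\wedge Q_sw_\nu)(\tau_\nu)$. It is a rational function of $s$ which is nonzero at $s=1$. So it is nonzero for all small $s\neq0$.
\end{proof}

\section{Reduction to Paths of Rotations}\label{sec:reduction}

In this section we derive Theorem~\ref{TH:main}(ii) from two propositions, which are proved in the next one. Put $S_1\coloneqq S\cup\{1\}$ and $U\coloneqq\{1,\dots,n-1\}\setminus S_1$. Let $K\subset\SO(n)$ be the group generated by $\exp(tA_j)$, $j\in U$, and $\fk$ be its Lie algebra. If we cut the sequence $1,\dots,n$ after each element of $S_1$, then $K$ is the product of the special orthogonal groups of the resulting blocks. In particular $K$ commutes with $A_0$, fixes $E_1$, and preserves the span of $E_1,\dots,E_i$ for $i\in S$. It also contains the group $\SO(n-d)$ of the last $n-d$ coordinates. For $c\in\R^{S_1}$ set
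$$
X(c)\coloneqq A_0+\sum_{i\in S_1}c_iA_i,\qquad
\mathcal R(c)\coloneqq\fk+\conv\{gX(c)g^{-1}: g\in K\}.
$$
The set $\mathcal R(c)$ is invariant under conjugation by $K$.

\begin{proposition}\label{PROP:convex}
Let $c_i>0$ and $k_i\geq0$, $i\in S_1$. If the numbers $\delta_i=1-k_i/c_i$ satisfy \eqref{eq:polygon} for the set $S_1$, then $X(k)\in\mathcal R(c)$.
\end{proposition}

\begin{proposition}\label{PROP:relax}
Let $B$ be a compact ball, and $t_0<\dots<t_m$ be points of $I$. Suppose that $c^x(t)\in\R^{S_1}$ and $\Omega^x(t)\in\mathcal R(c^x(t))$ are continuous in $(x,t)\in B\times I$. Let $\Psi^x$ solve $\Psi'=\Psi\Omega^x$, with a fixed value in $G$ at $t_0$. Then for every $\eta>0$ there are functions $u_j^x(t)\geq0$, $j\in U$, continuous in $(x,t)$, such that the solution $\Phi^x$ of
\begin{equation}\label{eq:control}
\Phi'=\Phi\Big(X(c^x)+\sum_{j\in U}u_j^xA_j\Big),\qquad\Phi(t_0)=\Psi^x(t_0),
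\end{equation}
satisfies $|\Phi^x-\Psi^x\sigma^x|_0\leq\eta$ for some path $\sigma^x\colon I\to K$ with $\sigma^x(t_l)=\Id$ for all $l$.
\end{proposition}

\begin{proof}[Proof that these propositions imply Theorem~\textup{\ref{TH:main}(ii)}]
We may assume that $S\neq\{1,\dots,n-1\}$. Let $t_0<\dots<t_m$ be the prescribed points. If $\Gamma$ is a circle, we arrange that $t_0=a$ and $t_m=b$. If $d=n-1$, we may assume after a reflection that $e_1,\dots,e_n$ is positively oriented. Choose a $\C^1$ map $\Psi\colon I\to G$ whose first columns are $f,e_1,\dots,e_d$. After multiplying on the right by a smooth path in $\SO(n-d)$, we may assume that column $d+1$ equals $e_{d+1}$ at each $t_l$, and that $\Psi(a)=\Psi(b)$ if $\Gamma$ is a circle.

Set $\Omega\coloneqq\Psi^{-1}\Psi'$. For each $t$ pick $\rho\in\SO(n-d)$ so that column $d+1$ of $\Psi\rho$ is $e_{d+1}$. By the Frenet equations, $\rho^{-1}\Omega\rho-A_0-\sum_{i\leq d}\kappa_iA_i$ annihilates $E_0,\dots,E_d$, and so lies in $\so(n-d)$. Hence
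\begin{equation}\label{eq:Omega}
\Omega\in\rho X(\kappa)\rho^{-1}+\fk .
\end{equation}
For $i\leq d$ the matrices $\widehat A_i\coloneqq\rho A_i\rho^{-1}=\Psi^{-1}\xi(f,e_i\wedge e_{i+1})\Psi$ depend continuously on $t$.

(\emph{Part I}) First we embed $\Psi$ in a family whose values at $t_1,\dots,t_m$ vary freely. An \emph{admissible variation} on an arc $J$ is a function $H=\phi W$ with $W\in\so(n-d)$, or $H=\phi\widehat A_i$ with $i\leq d$. Here $\phi$ is a continuous function supported in the interior of $J$, and if $i\in S$ we also require that \eqref{eq:polygon} be strict on its support.

The integrals $\int_J\Psi H\Psi^{-1}$ of admissible variations span $\fg$. Indeed, letting $\phi$ concentrate at points, we see that their span contains all the elements in the definition of genericity. On any subinterval where \eqref{eq:polygon} is strict, it also contains all the elements in Lemma~\ref{LM:span}. By hypothesis one of these two collections spans $\fg$.

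On each arc choose admissible variations whose integrals form a basis of $\fg$, and let $H_1,\dots,H_N$ be the combined list. For $x\in\R^N$ put $\Omega^x\coloneqq\Omega+\sum x_\nu H_\nu$, and let $\Psi^x$ be the corresponding solution with $\Psi^x(t_0)=\Psi(t_0)$. By \eqref{eq:variation}, the differential at $0$ of the smooth map
$$
\mathcal F(x)\coloneqq\big(\Psi^x(t_1),\dots,\Psi^x(t_m)\big)\in G^m
$$
is block triangular, with invertible diagonal blocks. So $\mathcal F$ is a diffeomorphism on a neighborhood of a small closed ball $B$ centered at $0$. If $m=0$, then $B$ is a point.

(\emph{Part II}) By \eqref{eq:Omega}, $\Omega^x\in\rho X(k^x)\rho^{-1}+\fk$, where $k^x_i$ is continuous in $(x,t)$ and $k^0_i=\kappa_i$. For $i\in S$, $k_i^x$ differs from $\kappa_i$ only on a fixed compact set where \eqref{eq:polygon} is strict. So, if $B$ is small, all $k^x_i$ are positive and the functions $\delta^x_i\coloneqq1-k_i^x/\tilde\kappa_i$, $i\in S$, satisfy \eqref{eq:polygon}. Put $c_i^x\coloneqq\tilde\kappa_i$ for $i\in S$.

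If $1\notin S$, we must also choose $c^x_1$. Let $C$ be the string of $S_1$ containing $1$. Let $\delta_1^x$ be the maximum of $\delta_j^x$ over $j\in C\setminus\{1\}$, or $0$ if $C=\{1\}$, and put $c_1^x\coloneqq k_1^x/(1-\delta_1^x)$. Then the polygon inequalities hold on $C$. Every other locked string of $S_1$ is a locked string of $S$. Thus in all cases Proposition~\ref{PROP:convex} gives $\Omega^x\in\mathcal R(c^x)$.

Apply Proposition~\ref{PROP:relax}. Then replace each $u_j^x$, and also $c_1^x$ if $1\notin S$, by a Fej\'er mean of period $b-a$ plus a small positive constant. The new functions are positive trigonometric polynomials which depend continuously on $x$. Since the old ones form a compact subset of $L^1(I)$, the change may be made $L^1$-small uniformly in $x$. By \eqref{eq:L1}, the new solutions $\tilde\Phi^x$ of \eqref{eq:control} then satisfy
\begin{equation}\label{eq:close}
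|\tilde\Phi^x-\Psi^x\sigma^x|_0\leq2\eta .
\end{equation}

(\emph{Part III}) Let $\tilde{\mathcal F}(x)\coloneqq(\tilde\Phi^x(t_1),\dots,\tilde\Phi^x(t_m))$. For small $\eta$, \eqref{eq:close} shows that $x\mapsto x-\mathcal F^{-1}(\tilde{\mathcal F}(x))$ is a continuous map of $B$ into itself. By Brouwer's theorem it has a fixed point $x$. Then $\tilde{\mathcal F}(x)=\mathcal F(0)$, so $\tilde\Phi^x(t_l)=\Psi(t_l)$ for all $l$. If $\Gamma$ is a circle, it follows that $\tilde\Phi^x$ is periodic, because the coefficients of its equation are.

Let $\tilde f$ be column $0$ of $\tilde\Phi^x$. It has unit speed, and by Lemma~\ref{LM:regular} it has the required regularity, order, curvatures, and data at the prescribed points. Finally, multiplication on the right by $K$ preserves norms, columns $0$ and $1$, and the span of columns $1,\dots,i$ for $i\in S$. So by \eqref{eq:close}, $\dist_S(\tilde f,f)$ is at most a constant multiple of $\eta+|\Psi^x-\Psi|_0$. Choosing first $B$ and then $\eta$ small makes it at most $\epsilon$.
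\end{proof}

\section{Proof of Theorem~\ref{TH:main}}

We now prove the two propositions, which completes part (ii), and then turn to part (i).

\subsection{Reversal of signs}
A \emph{sign vector} has all entries equal to $\pm1$, and is \emph{even} if their product is $1$. The convex hull of the even sign vectors is the parity polytope, whose defining inequalities are due to Jeroslow \cite{jeroslow}. We include a proof of the part of his result that we need.

\begin{proof}[Proof of Proposition~\textup{\ref{PROP:convex}}]
For $j\in U$, conjugation by $\exp(\pi A_j)\in K$ changes the signs of those terms $c_iA_i$ of $X(c)$ with $i=j\pm1$, and fixes the others. If both $j-1$ and $j+1$ lie in $S_1$, then they lie in the same string. So the strings of $S_1$ may be treated independently. It suffices to show, for each string $C=\{p,\dots,q\}$, that $(1-\delta_i)_{i\in C}$ is a convex combination of sign vectors obtained by composing these conjugations.

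The indices $p+1,p+3,\dots,q-1$ lie in $U$, and generate all even sign vectors. If $C$ is not locked, then $p-1$ or $q+1$ lies in $U$ and changes a single sign. Then all sign vectors occur, and we are done since $0\leq\delta_i\leq1$.

Suppose that $C$ is locked, and put $L\coloneqq\sum_{i\in C}\delta_i/4$. We may assume that $L>0$. Let $r\coloneqq\lceil L\rceil$ and $\ell\coloneqq L/r\leq1$. Then $\delta_i/2\leq\ell$. Indeed, for $L\leq1$ this is \eqref{eq:polygon}, and for $L>1$ we have $\ell>1/2$. On a circle of length $\ell$, lay half-open intervals $J_i$ of lengths $\delta_i/2$ end to end. Their total length is $2r\ell$, so each point lies in exactly $2r$ of them. Assign to each point the even sign vector whose $i$th entry is $-1$ exactly when the point lies in $J_i$. Integrating over the circle, and adding $(1-\ell)(1,\dots,1)$, we obtain a convex combination with entries $1-\delta_i$.
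\end{proof}

\subsection{Rapid switching}
A \emph{move} is a continuous map $u\colon[0,1]\to[0,\infty)^U$ which vanishes at $0$ and $1$. Its \emph{value} is $g(1)$, where $g'=g\sum u_jA_j$ and $g(0)=\Id$. Replacing $u(t)$ by $u(t/s)/s$, we may perform a move in any time $s>0$ without changing its value.

\begin{lemma}\label{LM:moves}
Every element of $K$ is the value of a move. On a neighborhood $\mathcal N$ of $\Id$ in $K$, the move may be chosen to depend continuously on its value.
\end{lemma}
\begin{proof}
For any word $j_1,\dots,j_r$ in $U$ and $\theta\in(0,\infty)^r$, the product
$$
\exp(\theta_1A_{j_1})\cdots\exp(\theta_rA_{j_r})
$$
is the value of a move made of $r$ successive bump functions, which depends linearly on $\theta$. Since $\exp(2\pi A_j)=\Id$, these products cover $K$. There are countably many words, so by Sard's theorem one of the product maps is a submersion at some $\theta^0$. Appending a fixed move, we may assume that its value at $\theta^0$ is $\Id$. A local right inverse then gives the continuous choice.
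\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{PROP:relax}}]
We omit the superscript $x$. Write $\Omega=W+V$, where $W\in\fk$ and $V$ is a convex combination of conjugates of $X(c)$. These conjugates are orthogonal to $\fk$, so $W$ and $V$ are continuous in $(x,t)$. Let $h,g\colon I\to K$ solve
$$
h'=hW,\qquad g'=g\sum u_jA_j,\qquad h(t_0)=g(t_0)=\Id,
$$
with $u$ to be chosen. Then $\Theta\coloneqq\Psi h^{-1}$ and $\tilde\Theta\coloneqq\Phi g^{-1}$ satisfy $\Theta'=\Theta Y$ and $\tilde\Theta'=\tilde\Theta\tilde Y$, where
$$
Y\coloneqq hVh^{-1},\qquad \tilde Y\coloneqq gX(c)g^{-1}.
$$
These coefficients are bounded independently of $u$. With $\sigma\coloneqq h^{-1}g$ we have $|\Phi-\Psi\sigma|=|\tilde\Theta-\Theta|$. So by \eqref{eq:weak} it is enough to make $\int_{t_0}^t(\tilde Y-Y)$ uniformly small, while $g(t_l)=h(t_l)$.

Let $0<\beta<1$. By compactness and a partition of unity on $B\times I$, there are $g_1,\dots,g_r\in K$ and continuous functions $\lambda_\nu(x,t)\geq0$ with sum $1$ such that
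$$
\Big|V-\sum\lambda_\nu\,g_\nu X(c)g_\nu^{-1}\Big|\leq\beta .
$$
Divide $I$ into intervals $J=[\tau,\tau']$ of length at most $\beta$, with all $t_l$ among the endpoints. Choose them so short that, for all $x$, both $X(c)$ and $Y$ vary by at most $\beta$ on $J$, and $h(\tau)^{-1}h(\tau')\in\mathcal N$. Define $u$ on $J$ by performing $r+2$ moves, each in time $\beta|J|/(r+2)$, with values
$$
g_1,\quad g_1^{-1}g_2,\quad\dots,\quad g_{r-1}^{-1}g_r,\quad g_r^{-1},\quad h(\tau)^{-1}h(\tau').
$$
After the $\nu$th move, $\nu\leq r$, we pause with $u=0$ for time $(1-\beta)\lambda_\nu(x,\tau)|J|$. Only the last move and the lengths of the pauses depend on $x$, and by Lemma~\ref{LM:moves} they may be taken to do so continuously. Hence $u$ is continuous in $(x,t)$.

The product of the above values is $h(\tau)^{-1}h(\tau')$, so $g=h$ at all division points. During the $\nu$th pause $g=h(\tau)g_\nu$. The moves occupy a fraction $\beta$ of $J$. Therefore
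$$
\frac1{|J|}\int_J\tilde Y=h(\tau)V(\tau)h(\tau)^{-1}+O(\beta)=\frac1{|J|}\int_JY+O(\beta),
$$
with constants depending only on the maximum of $|X(c)|$. Summing over the intervals gives $\int_{t_0}^t(\tilde Y-Y)=O(\beta)$ uniformly in $(x,t)$.
\end{proof}

\subsection{Necessity of the inequalities}
The next lemma will be used for Theorem~\ref{TH:sharp} as well. Let $\Pi_i$ be the orthogonal projection of $\R^n$ onto the span of $E_1,\dots,E_i$.

\begin{lemma}\label{LM:necessary}
Consider a sequence of Frenet curves $\tilde f\colon[\tau,\tau']\to\R^n$, whose domains may vary. Suppose that $|\tilde P_i-\Pi_i|_0\to0$ for $i\in S_1$. Suppose also that for $i\in S$ there are constants $c_i,k_i>0$ with
$$
\big||\tilde f'|\tilde\kappa_i-c_i\big|_0\to0,\qquad
\frac{\big\langle(\tilde P_i(\tau')-\tilde P_i(\tau))E_i,E_{i+1}\big\rangle}{\tau'-\tau}\to k_i .
$$
Then the numbers $\delta_i=1-k_i/c_i$ satisfy \eqref{eq:polygon}.
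\end{lemma}
\begin{proof}
Put $x_i\coloneqq\langle\tilde e_i,E_i\rangle\in[-1,1]$. For $i\in S$ we have $\langle\tilde e_i,E_{i+1}\rangle\to0$ uniformly. So by \eqref{eq:P} the average of $x_ix_{i+1}$ over $[\tau,\tau']$ tends to $1-\delta_i$. In particular $\delta_i\geq0$.

Let $C=\{p,\dots,q\}$ be a locked string with $r$ elements. Then $\tilde P_i\to\Pi_i$ also for $i=p-1$ and $i=q+1$. Hence $x_p=\pm1+o(1)$ and $x_{q+1}=\pm1+o(1)$. If $i,i+2\in C$, then the $2\times2$ matrix of inner products of $\tilde e_{i+1},\tilde e_{i+2}$ with $E_{i+1},E_{i+2}$ is within $o(1)$ of $\mathrm O(2)$. So $x_{i+2}=\pm x_{i+1}+o(1)$, with the sign of its determinant. By continuity all these signs are constant along each curve, and after passing to a subsequence they are the same for all curves. Thus, for a fixed sign vector $\theta$,
$$
(x_ix_{i+1})_{i\in C}=(\theta_1z_0z_1,\ \theta_2z_1z_2,\ \dots,\ \theta_rz_{r-1}z_r)+o(1),
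$$
where $z_0=z_r=1$, and $z_\nu\coloneqq x_{p+2\nu-1}$ for $0<\nu<r$.

The vector on the right is affine in each $z_\nu$. So it is a convex combination of its values at $z_\nu=\pm1$, $0<\nu<r$, which are sign vectors with the parity of $\theta$. Averaging and passing to the limit, we conclude that $(1-\delta_i)_{i\in C}$ is a convex combination of sign vectors $s$ with that parity. If $s$ is even, then $1-s_i\leq\sum_{j\neq i}(1-s_j)$, and \eqref{eq:polygon} follows. If $s$ is odd, then $\sum(1-s_j)\geq2$. So $\sum_{j\in C}\delta_j\geq2>2\delta_i$, and \eqref{eq:polygon} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{TH:main}(i)}]
Fix $t\in\Gamma$. After an isometry, $e_i(t)=E_i$ for $i\leq d+1$. For small $h>0$ choose $\tilde f$ with curvatures $\tilde\kappa_i$ and $\dist_S(\tilde f,f)\leq h^2$, and restrict it to an interval of length $h$ containing $t$. As $h\to0$, \eqref{eq:P} shows that Lemma~\ref{LM:necessary} applies with $c_i=|f'(t)|\tilde\kappa_i(t)$ and $k_i=|f'(t)|\kappa_i(t)$.
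\end{proof}

\section{Proof of Theorem~\ref{TH:sharp}}

We will construct curves on an interval for which $\C^1$-approximation forces the osculating spaces to be close on a short subinterval. To close these curves we use the following fact. Its proof is a standard controllability argument for semidirect products; compare \cite{BJKS}.

\begin{lemma}\label{LM:close}
Let $\Phi$ solve \eqref{eq:frenet} on a compact interval, where the $k_i$ are positive, $\C^\infty$, and equal to $1$ near the endpoints. Then column $0$ of $\Phi$ extends to a closed nondegenerate $\C^\infty$ curve.
\end{lemma}
\begin{proof}
Let $\Sigma\subset G$ consist of the elements $\Phi(\tau)^{-1}\Phi(\tau')$ for all such solutions, on all intervals $[\tau,\tau']$ of positive length. It suffices to show that $\Sigma=G$. Concatenation makes $\Sigma$ a semigroup. It is open by \eqref{eq:variation} and Lemma~\ref{LM:span} for curves of order $n-1$. An open subsemigroup of a connected group which contains the identity is the whole group. So we need only show that $\Id\in\Sigma$.

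Elements of finite order are dense in $\SO(n)$. Hence the rotational parts of the elements of $\Sigma$ include $\Id$, and so fill $\SO(n)$. The translations in $\Sigma$ therefore form a nonempty open semigroup $T\subset\R^n$. Take $v\in T\setminus\{0\}$. Given $F\in\SO(n)$, multiply the translation by $rv$, $r=1,2,\dots$, on the left and right by fixed elements of $\Sigma$ with rotational parts $F$ and $F^{-1}$. This gives $rFv+w\in T$, with $w$ independent of $r$. So $T$ lies in no half-space, and $0$ is interior to the convex hull of finitely many points of $T$. As $T$ is open, these points may be taken rational. Then a nontrivial combination of them with nonnegative integer coefficients vanishes, and $0\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{TH:sharp}}]
Put $c_i\coloneqq1/(1-\delta_i)$. Suppose that every nondegenerate $\C^\infty$ curve on $\Gamma$ is a $\C^1$-limit of Frenet curves with curvatures $c_i\kappa_i$, $i\in S$. By reparametrization, and by restriction if $\Gamma$ is a circle, the same holds for the curves in Lemma~\ref{LM:close}.

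Fix $0<h<1$. For $1\leq i<n$ define $k_i$ on $[-n,n]$ by
$$
k_i(t)\coloneqq\begin{cases}0&\text{if }h<|t|<i,\\1&\text{otherwise.}\end{cases}
$$
Let $f,e_1,\dots,e_n$ be the columns of the solution of \eqref{eq:frenet} with $\Phi(0)=\Id$, and $P_i$ be the projection onto the span of $e_1,\dots,e_i$. Then $P_i$ is constant on $[h,i]$. Just to the left of $t=i$ we have $k_1=\dots=k_{i-1}=1$, so there $e_1$ and its first $i-1$ derivatives span the range of $P_i$. Hence the vectors $e_1(t)$, $t\in[h,i]$, span the range of $P_i(h)$.

Choose positive $\C^\infty$ functions $k_i^\nu\to k_i$ in $L^1$, equal to $1$ on $[-h,h]$ and near $\pm n$. By \eqref{eq:L1} the corresponding curves converge to $f$ in $\C^1$. So our assumption yields Frenet curves $\tilde f^\nu$ with curvatures $c_ik_i^\nu$, $i\in S$, which also converge to $f$ in $\C^1$.

Let $i\in S$. By \eqref{eq:P} the total variation of $\tilde P_i^\nu$ on $[h,i]$ tends to zero. Since $\tilde P^\nu_i(t)$ fixes $\tilde e_1^\nu(t)$, any limit point of $\tilde P_i^\nu(h)$ fixes $e_1(t)$ for all $t\in[h,i]$. Being an orthogonal projection of rank $i$, it equals $P_i(h)$. The same argument applies on $[-i,-h]$. Thus we may choose one curve $\tilde f$ of the sequence with
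$$
|\tilde f-f|_1\leq h^2,\qquad|\tilde P_i(\pm h)-P_i(\pm h)|\leq h^2\quad\text{for }i\in S .
$$

Restrict $\tilde f$ to $[-h,h]$, and let $h\to0$. On this interval $\Phi(t)=\exp\big(t\sum_{i=0}^{n-1}A_i\big)$, so $P_i(0)=\Pi_i$ and $\langle P_i'(0)E_i,E_{i+1}\rangle=1$. Moreover $\tilde\kappa_i=c_i$ there for $i\in S$, so $\tilde P_i'$ is uniformly bounded, and $|\tilde P_i-\Pi_i|_0=O(h)$. The last estimate also holds for $i=1$, by $\C^1$-closeness. Lemma~\ref{LM:necessary} now shows that the numbers $1-1/c_i=\delta_i$ satisfy \eqref{eq:polygon}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{TH:first}}

Assume that $|f'|=1$. The approximating curves satisfy $|\tilde f'(t)-\tilde f'(s)|\leq\int_s^t\tilde\kappa$ for $s<t$. Hence so does $f$, which gives $\kappa\leq\tilde\kappa$. If $f$ is straight on an arc, then so is any curve with the same length and endpoints, which is incompatible with $\tilde\kappa>0$. Thus both conditions are necessary.

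Conversely, suppose that they hold. Call an arc \emph{tight} if $\kappa\equiv\tilde\kappa$ on it. By continuity every other arc contains an interval on which $0<\kappa<\tilde\kappa$. If no arc is tight, we apply the argument of Section~\ref{sec:reduction} with $S=\{1\}$ and $K=\SO(n-1)$, taking all variations to be supported in these intervals. Zeros of $\kappa$ cause no difficulty. At such points \eqref{eq:Omega} holds with $\rho=\Id$, no condition is imposed on column $2$ of $\Psi$, and Proposition~\ref{PROP:convex} permits $k_1=0$.

Suppose now that some arc is tight. If $\alpha=\omega$, then the analytic functions $\kappa^2$ and $\tilde\kappa^2$ coincide, and we take $\tilde f=f$. Otherwise we keep $f$ on the tight arcs, and apply the preceding construction to the closure of each component of their complement. It remains to obtain regularity at the junctions, which are prescribed points where $\kappa=\tilde\kappa>0$. For $\alpha=2$ this is automatic, since $\tilde f''=\tilde\kappa\,\tilde e_2$ and $\tilde e_2=e_2$ at those points.

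For $3\leq\alpha\leq\infty$, choose $\Psi$ so that, on a two-sided neighborhood of each junction, it is $\C^{\alpha-2}$ and its column $2$ is $e_2$. There $\Omega=X(\kappa)+W$, where $W$ is a $\C^{\alpha-3}$ function with values in $\fk$. At the end of Part II, use a smooth cutoff function to change $\sum u_j^xA_j$ into $W$ near the junctions. If the cutoff has small enough support, this change is $L^1$-small uniformly in $x$. So by \eqref{eq:L1} Part III is unaffected. The resulting frame, continued by $\Psi$ slightly beyond each junction, solves $\Phi'=\Phi(X(\tilde\kappa)+\tilde W)$ with $\tilde W$ of class $\C^{\alpha-3}$ and $\fk$-valued. Hence it is $\C^{\alpha-2}$, and so is $\tilde f''=\tilde\kappa\,\tilde e_2$. \qed

\section{A Rigid Closed Curve}\label{sec:example}

Finally we show that the hypothesis on arcs in Theorem~\ref{TH:main}(ii) is needed, even if only $\C^1$-approximation is required and the speed may change. Let $n=6$ and $S=\{1,2,3,4\}$. Then \eqref{eq:polygon} says that $\tilde\kappa_i=\kappa_i$ for $i\leq3$, and $\tilde\kappa_4\geq\kappa_4$. Let $f\colon\R/2\pi\mathbf Z\to\mathbf C^3=\R^6$ be a curve with
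$$
f'(t)=\frac1{\sqrt{63}}\big(\sqrt{40}\,e^{\mathbf it},\ \sqrt{22}\,e^{2\mathbf it},\ e^{3\mathbf it}\big).
$$
It is closed and nondegenerate, and has unit speed and constant curvatures.

\begin{proposition}
No closed Frenet curve sufficiently $\C^1$-close to $f$ has curvatures $\tilde\kappa_i=\kappa_i$ for $i\leq3$ and $\tilde\kappa_4>\kappa_4$.
\end{proposition}
\begin{proof}
Suppose that $\tilde f$ is such a curve. Its length is $2\pi\sqrt\lambda$, with $\lambda$ close to $1$. Parametrize it by arclength $s$, and write $\tilde f'=\sum_{m\neq0}a_me^{\mathbf ims/\sqrt\lambda}$. The average of $|\tilde f^{(r+1)}|^2$, for $0\leq r\leq4$, is
$$
M_r\coloneqq\sum|a_m|^2(m^2/\lambda)^r .
$$
By the Frenet equations, the first five derivatives of $\tilde f$ have the same constant coefficients in the Frenet frame as those of $f$, except that the coefficient of $\tilde e_5$ in $\tilde f^{(5)}$ is $\kappa_1\kappa_2\kappa_3\tilde\kappa_4$. So $M_0,\dots,M_3$ are the same as for $f$, while $M_4$ is larger.

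The cubic $\chi(x)\coloneqq(x-1)(x-4)(x-9)$ is nonnegative at the squares of nonzero integers. Therefore
$$
0\leq63\sum|a_m|^2\chi(m^2)=40\chi(\lambda)+22\chi(4\lambda)+\chi(9\lambda)=(\lambda-1)^2(2177\lambda-2268).
$$
For $\lambda$ close to $1$ this forces $\lambda=1$, and $a_m=0$ for $|m|>3$. Then $\sum|a_m|^2m^2\chi(m^2)=0$, that is, $M_4=14M_3-49M_2+36M_1$. The same relation holds for $f$, which is a contradiction.
\end{proof}

\end{document}
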